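\documentclass[11pt]{amsart}

\usepackage[mathscr]{euscript}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\renewcommand{\H}{\mathsf{H}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\LKan}{\mathsf{hLKan}}
\newcommand{\un}[1]{\underline{#1}}
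\newcommand{\spectra}{\mathscr{S}p}
\newcommand{\finbased}{\mathscr{T}op^{\mathsf{f}}_*}
\newcommand{\weq}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\thocofib}{thocofib}

\begin{document}

\title{Little discs, Kan extensions and the derivatives of a functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arone and Ching proved that three conditions on a polynomial functor from based spaces to spectra are equivalent: its Taylor tower is encoded by a module over the Koszul dual of the little discs operad $\E_L$; it is assembled from smash powers by an $\E_L$-comodule; it is a left Kan extension from a category of $L$-discs. We give a short proof. The last two conditions are compared directly, using the stable splitting of a product of spaces. One adjunction argument then serves both for Koszul duality and for the reconstruction of a functor from its derivatives. No earlier classification of polynomial functors is assumed.
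\end{abstract}

\maketitle

The Goodwillie derivatives $\partial_*F$ of a functor $F$ from based spaces to spectra determine the layers of its Taylor tower, but not the way those layers are attached to each other. Arone and Ching \cite{AC15,AC16} encoded the attaching data as a coaction of a comonad $\C$ on $\partial_*F$. Let $\E_L$ be the stable little $L$-discs operad and $\K\E_L$ its Koszul dual. Every right $\K\E_L$-module has an underlying $\C$-coalgebra, and the main theorem of \cite{AC17} identifies the functors whose derivatives are of this kind.

\begin{theorem}[{Arone--Ching \cite[Theorems 0.1 and 2.1]{AC17}}] \label{thm:intro}
Fix an integer $L \geq 0$. For a pointed finitary polynomial functor $F$ from based spaces to spectra, these conditions are equivalent:
\begin{enumerate}
  \item the $\C$-coalgebra $\partial_*F$ comes from a $\K\E_L$-module;
  \item $F(X) \simeq \N \wedge_{\E_L} \Sigma^\infty X^{\wedge *}$, naturally in $X$, for some $\E_L$-comodule $\N$;
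  \item $F$ is a homotopy left Kan extension from the category of discs $\Gamma_L$ of Definition~\ref{def:Gamma}.
\end{enumerate}
When they hold, $F$ can be reconstructed from the module in (1), and $\N$ can be taken to be bounded.
\end{theorem}

The proof in \cite{AC17} sets up two equivalences of homotopy theories. One is a Koszul duality between bounded $\E_L$-comodules and bounded $\K\E_L$-modules. The other is a Quillen equivalence, in the style of Pirashvili \cite{Pir}, between $\E_L$-comodules and functors on $\Gamma_L$. These are then compared with three classifications of polynomial functors quoted from \cite{AC16}: by $\C$-coalgebras, by comodules over the commutative operad, and by functors on finite pointed sets.

The purpose of this paper is to give a simpler proof, based on two observations. The first is that (2) and (3) can be compared without any equivalence of categories. Functors of type (2) are made from the smash powers of $X$, and those of type (3) from its cartesian powers. A smash power is a total cofibre of cartesian powers, and a cartesian power splits stably into smash powers. These two facts give the two implications (Proposition~\ref{prop:kan}). The Pirashvili-type equivalence, the classification by finite pointed sets, and the comparison between them all drop out.

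The second observation is that the formal argument which shows Koszul duality to be fully faithful applies unchanged when $L = \infty$ (Proposition~\ref{prop:koszul}). In that case it shows that a polynomial functor is determined by its $\C$-coalgebra, so the classification theorem of \cite{AC15,AC16} need not be quoted either. From those papers we take only the constructions needed to state the theorem. The other inputs are Goodwillie's basic results and two standard properties of configuration spaces.

Several ideas below come from earlier work, although we prove everything that we use from them. The modules $\H_V$ and their two decompositions appear in \cite[\S2]{AC17}, and the inductions in Proposition~\ref{prop:koszul} are adapted from \cite[Proposition 2.7]{AC17}. Formula (\ref{eq:rep}) is an elementary relative of Arone's model \cite{Aro} for the Taylor tower of a mapping space. The step that turns such a formula into a coend occurs in \cite[\S3]{AC17}, in an application of the theorem. Lemma~\ref{lem:DR} is due to Dwyer and Rezk (see \cite{AC16}), and Lemma~\ref{lem:cofree} for finite $L$ is \cite[Proposition 3.67]{AC16}. The adjunction between indecomposables and trivial comodules also features in Malin's $\infty$-categorical treatment of the classification of Taylor towers \cite{Mal}.

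Section~\ref{sec:background} collects the definitions and Section~\ref{sec:proof} contains the proof. We do not revisit the applications to framed manifolds and algebraic K-theory made in \cite{AC17}.

\section{Background} \label{sec:background}

We write $\finbased$ for the category of finite based CW-complexes, $\spectra$ for that of spectra, and $S$ for the sphere spectrum. Functors with values in $\spectra$ are pointed and simplicially enriched. A finitary functor on based spaces is identified with its restriction to $\finbased$. Coends, mapping spectra and Kan extensions are always derived, and we work in the stable $\infty$-categories underlying the projective model structures. In particular, finite wedges and products agree. An object is \emph{built from} a given collection if it lies in the closure of that collection under homotopy colimits and desuspension. This closure is also closed under extensions.

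We use the following results of Goodwillie \cite{Goo} on functors $\finbased \to \spectra$. The $n$-excisive functors are closed under homotopy colimits and desuspension, and $P_n$ is left adjoint to their inclusion. Hence $P_n$ preserves homotopy colimits. The functor $\Sigma^\infty X^{\wedge k}$ is $k$-excisive, and is annihilated by $P_n$ for $n < k$. The fibre of $P_kF \to P_{k-1}F$ is $(\partial_kF \wedge \Sigma^\infty X^{\wedge k})_{h\Sigma_k}$. It follows that the $n$-excisive functors are exactly those built from the $\Sigma^\infty X^{\wedge k}$ with $1 \leq k \leq n$. \emph{Polynomial} means $n$-excisive for some $n$.

\subsection*{Modules and comodules}

Symmetric sequences are indexed by nonempty finite sets. One is \emph{$n$-truncated} if it is contractible in arities above $n$, and \emph{bounded} if this holds for some $n$. For a symmetric sequence $\P$ put
\[ \un{\P}(I,J) := \bigvee_{\alpha: I \twoheadrightarrow J} \ \bigwedge_{j \in J} \P(\alpha^{-1}(j)). \]
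When $\P$ is an operad, these are the mapping spectra of a spectral category $\un{\P}$. Following \cite{AC16}, we call a contravariant functor $\M$ from $\un{\P}$ to spectra a \emph{$\P$-module}, and a covariant one $\N$ a \emph{$\P$-comodule}. Their coend is written $\N \wedge_{\P} \M$. The representable functors $\un{\P}(-,J)$ and $\un{\P}(I,-)$ are called \emph{free}. For the unit operad $\one$, modules and comodules are just symmetric sequences, and we write $\wedge_\Sigma$ and $\Map_\Sigma$ for their coends and mapping spectra.

An embedding of the closed unit disc $D^L$ in itself is \emph{standard} if it has the form $x \mapsto ax+b$ with $a > 0$. The spectrum $\E_L(n)$ is $\Sigma^\infty_+$ of the space of $n$-tuples of standard embeddings with disjoint images. In arity $1$ we retain only the identity. This changes the operad by an equivalence and makes $\E_L(1) = S$. We set $\E_\infty := \Com$, the commutative operad, with $\Com(n) = S$ for all $n \geq 1$. There are operad maps $\E_0 \to \E_1 \to \dots \to \E_\infty$.

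Call a spectrum with $\Sigma_n$-action \emph{finite free} if it is equivalent to one with finitely many cells, all free. The configuration space of $n$ ordered points in $\mathbb{R}^L$ is $(L-2)$-connected, and is equivalent to a finite free $\Sigma_n$-complex. Therefore
\begin{equation} \label{eq:conf}
\hocolim_{L < \infty} \E_L(n) \simeq \Com(n), \qquad \text{and $\E_L(n)$ is finite free for $L < \infty$.}
\end{equation}

Let $0 \leq L \leq \infty$. The diagonal of $X$ makes $\Sigma^\infty X^{\wedge *}$ a $\Com$-module, and so an $\E_L$-module. To an $\E_L$-comodule $\N$ we associate a functor and a symmetric sequence of \emph{indecomposables}:
\[ F_{\N}(X) := \N \wedge_{\E_L} \Sigma^\infty X^{\wedge *}, \qquad \I_L\N := \N \wedge_{\E_L} \un{\one}. \]
Both preserve homotopy colimits in $\N$, and if $\N = \un{\E}_L(k,-)$ then $F_\N(X) \simeq \Sigma^\infty X^{\wedge k}$. The augmentation $\E_L \to \one$ makes any symmetric sequence $\A$ into a \emph{trivial} comodule, again written $\A$. This construction is right adjoint to $\I_L$, and we denote the counit by $\epsilon: \I_L\A \to \A$.

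\subsection*{The coalgebra structure on the derivatives}

We now recall the constructions from \cite{Chi,AC16} to which the theorem refers; see also \cite[\S1 and (2.6)]{AC17}. Let $L$ be finite. The bar construction $\B\E_L := \B(\one,\E_L,\one)$ is a cooperad, and $\K\E_L$ is its Spanier--Whitehead dual. This cooperad coacts on the left of $\B(\one,\E_L,\E_L)$, compatibly with the right $\E_L$-action and with the map to $\B\E_L$. Put $\B_L := \un{\B(\one,\E_L,\E_L)}$. In its first variable $\B_L$ is an $\E_L$-module, namely the bar resolution of $\un{\one}$. In its second variable it is a $\K\E_L$-module: one applies the coaction
\[ \B_L(I,J) \to \B_L(I,J') \wedge \un{\B\E}_L(J',J) \]
and evaluates $\un{\K\E}_L(J',J)$ on the last factor. An $\E_L$-comodule $\N$ thus determines a $\K\E_L$-module
\[ \Q_L\N := \N \wedge_{\E_L} \B_L \]
whose underlying symmetric sequence is the two-sided bar construction that computes $\I_L\N$.

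The forgetful functor from $\K\E_L$-modules to symmetric sequences has the right adjoint
\begin{equation} \label{eq:CL}
(\C_L\A)(k) = \prod_{n \geq k} \Map(\un{\K\E}_L(n,k), \A(n))^{h\Sigma_n},
\end{equation}
and we also write $\C_L$ for the resulting comonad. Everything here is natural in the operad, so we get a comonad $\C := \hocolim_L \C_L$ and forgetful functors $\U: \Mod(\K\E_L) \to \Coalg(\C)$. By (\ref{eq:CL}), $\C$ is exact and preserves $n$-truncated objects. Hence $\Coalg(\C)$ is stable. Its equivalences and homotopy colimits are those of the underlying symmetric sequences, and $\A \mapsto \C\A$ is right adjoint to the forgetful functor. Its mapping spectra are
\begin{equation} \label{eq:tot}
\Map_{\C}(\A,\A') \simeq \Tot \Map_\Sigma(\A,\C^\bullet\A'),
\end{equation}
which is how derived coalgebra maps are defined in \cite{AC15,AC16}.

A $\Com$-comodule $\N$ restricts to an $\E_L$-comodule for each $L$, and so determines a $\C$-coalgebra
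\[ \Q_\infty\N := \hocolim_{L < \infty} \U\Q_L\N. \]
Bar constructions commute with sequential homotopy colimits, so by (\ref{eq:conf}) the underlying symmetric sequence of $\Q_\infty\N$ is $\I_\infty\N$.

Finally, in \cite{AC16} the Goodwillie derivatives are made into a functor $\partial_*$ with values in $\Coalg(\C)$. For polynomial $F$ it is given by
\begin{equation} \label{eq:der}
\partial_*F = \Q_\infty\N[F], \qquad \text{where} \quad \N[F](I) := \Nat_X(\Sigma^\infty X^{\wedge I}, F(X)).
\end{equation}
The only other functors to which we apply $\partial_*$ are the representables $R_X := \Sigma^\infty\Hom(X,-)$, where $\Hom$ denotes the space of based maps. For these we use nothing beyond functoriality.

\section{Functors built from comodules over the little discs operad} \label{sec:proof}

Here is the precise form of Theorem~\ref{thm:intro}.

\begin{theorem} \label{thm:main}
Fix an integer $L \geq 0$. For a polynomial functor $F: \finbased \to \spectra$, these conditions are equivalent:
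\begin{enumerate}
  \item[(1)] $\partial_*F \simeq \U\M$ as $\C$-coalgebras, for some $\K\E_L$-module $\M$;
  \item[(1$'$)] $F(X) \simeq \Map_{\C}(\partial_*R_X,\U\M)$, naturally in $X$, for some $\K\E_L$-module $\M$ whose underlying symmetric sequence is equivalent to $\partial_*F$;
  \item[(2)] $F \simeq F_\N$ for some $\E_L$-comodule $\N$;
  \item[(2$'$)] $F \simeq F_\N$ for some bounded $\E_L$-comodule $\N$;
  \item[(3)] $F \simeq \LKan(G)$ for some functor $G: \Gamma_L \to \spectra$.
\end{enumerate}
Moreover, any module $\M$ as in (1) also satisfies (1$'$).
\end{theorem}

\begin{definition} \label{def:Gamma}
For a finite set $I$ put $D_I := (I \times D^L)_+$. These spaces are the objects of the subcategory $\Gamma_L \subseteq \finbased$. A based map $D_I \to D_J$ belongs to $\Gamma_L$ if it sends some set of discs to the basepoint, and maps the others by standard embeddings with disjoint images. For example, a subset $K \subseteq I$ gives an inclusion $D_K \to D_I$ and a collapse $D_I \to D_K$. The homotopy left Kan extension
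\[ \LKan(G)(X) := G(V) \wedge_{V \in \Gamma_L} \Sigma^\infty\Hom(V,X) \]
is left adjoint to restriction, and takes $\Sigma^\infty\Gamma_L(V,-)$ to $R_V$.
\end{definition}

We first compare (3) with (2), then (2) with (2$'$), and lastly (2$'$) with (1) and (1$'$).

\subsection*{Kan extensions and the stable splitting of a product}

Let $Y$ be a well-based space. Smash together copies of $\Sigma^\infty Y_+ \simeq S \times \Sigma^\infty Y$ and cancel the factor $S$. This shows that the projections induce the classical splitting
\begin{equation} \label{eq:split}
\Sigma^\infty Y^J \weq \prod_{\emptyset \neq K \subseteq J} \Sigma^\infty Y^{\wedge K}.
\end{equation}
The maps $Y^K \to Y^I$ that insert basepoints correspond to inclusions of factors. Hence the total homotopy cofibre of the cube that they form is
\begin{equation} \label{eq:cube}
\thocofib_{K \subseteq I} \Sigma^\infty Y^K \weq \Sigma^\infty Y^{\wedge I}.
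\end{equation}
To use these facts compatibly with the operad action, we perform one construction in both $\Gamma_L$ and $\finbased$.

\begin{definition}
Call a based map out of $D_I$ \emph{degenerate} if it sends at least one whole disc to the basepoint. For $V \in \Gamma_L$ and $X \in \finbased$ set
\[ \H_V(I) := \Sigma^\infty \bigl(\Gamma_L(D_I,V)/\text{degenerate maps}\bigr), \qquad
   \T_X(I) := \Sigma^\infty \bigl(\Hom(D_I,X)/\text{degenerate maps}\bigr). \]
The embeddings $D_{I'} \to D_I$ that make up $\un{\E}_L(I',I)$ meet every disc of $D_I$, so precomposition with them preserves degeneracy. Thus $\H_V$ and $\T_X$ are $\E_L$-modules, functorial in $V$ and $X$. The inclusion $\Gamma_L \subseteq \finbased$ gives a natural map of modules $c: \H_V \to \T_V$.
\end{definition}

Writing $\tilde{X} := \Hom(D^L_+,X)$, we have $\Hom(D_I,X) = \tilde{X}^I$ and $\T_X(I) = \Sigma^\infty\tilde{X}^{\wedge I}$. The inclusion $X \to \tilde{X}$ of the maps that are constant on $D^L$ induces a natural equivalence of $\E_L$-modules $\Sigma^\infty X^{\wedge *} \to \T_X$. So
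\[ F_\N(X) \simeq \N \wedge_{\E_L} \T_X. \]
We can sort the morphisms of $\Gamma_L$ by the set of source discs that they do not collapse. We can also sort the nondegenerate ones by the set of target discs that they meet. This gives
\begin{equation} \label{eq:sort}
\Sigma^\infty\Gamma_L(D_I,V) \cong \bigvee_{\emptyset \neq K \subseteq I} \H_V(K), \qquad
\H_{D_J} \simeq \bigvee_{\emptyset \neq K \subseteq J} \un{\E}_L(-,K).
\end{equation}
The second is an equivalence of modules, in which the summand indexed by $K$ is generated by the inclusion $D_K \to D_J$.

\begin{proposition} \label{prop:kan}
A functor $\finbased \to \spectra$, polynomial or not, is equivalent to $F_\N$ for some $\E_L$-comodule $\N$ if and only if it is equivalent to $\LKan(G)$ for some $G: \Gamma_L \to \spectra$.
\end{proposition}
\begin{proof}
The collapse maps define a cube of functors $K \mapsto \Sigma^\infty\Gamma_L(D_K,-)$, for $K \subseteq I$. By the first part of (\ref{eq:sort}), its total homotopy cofibre is $V \mapsto \H_V(I)$. The functor $\LKan$ takes this cube to $K \mapsto \Sigma^\infty\tilde{X}^K$, whose total homotopy cofibre is $\T_X(I)$ by (\ref{eq:cube}). So the map of $\E_L$-modules $\LKan(V \mapsto \H_V)(X) \to \T_X$ adjoint to $c$ is an equivalence. Given $\N$, put $G(V) := \N \wedge_{\E_L} \H_V$. Since coends commute, we obtain
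\[ \LKan(G)(X) \simeq \N \wedge_{\E_L} \T_X \simeq F_\N(X). \]

For the converse, consider the map
\begin{equation} \label{eq:rep}
\Sigma^\infty\Hom(V,X) \to \Map_{\E_L}(\H_V,\T_X), \qquad f \mapsto \T_f \circ c,
\end{equation}
which is natural in $V \in \Gamma_L$ and in $X$. Take $V = D_J$. The second part of (\ref{eq:sort}) identifies the target with $\prod_{\emptyset \neq K \subseteq J} \T_X(K)$, and the component indexed by $K$ restricts $f$ to $D_K$. Thus (\ref{eq:rep}) is the splitting (\ref{eq:split}) for $Y = \tilde{X}$, and is an equivalence.

Define a comodule $\H_V^\vee$ by $\H_V^\vee(I) := \Map_{\E_L}(\H_V,\un{\E}_L(-,I))$. Because $\H_V$ is a finite wedge of free modules, the Yoneda lemma shows that the natural composition map
\[ \H_V^\vee \wedge_{\E_L} \T_X \to \Map_{\E_L}(\H_V,\T_X) \]
is an equivalence. Hence, for any $G$,
\[ \LKan(G)(X) \simeq G(V) \wedge_{V \in \Gamma_L} \H_V^\vee \wedge_{\E_L} \T_X \simeq F_\N(X), \]
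where $\N := G(V) \wedge_{V \in \Gamma_L} \H_V^\vee$.
\end{proof}

\subsection*{Bounded comodules and polynomial functors}

\begin{lemma} \label{lem:bounded}
Let $\N$ be an $\E_L$-comodule.
\begin{enumerate}
  \item[(a)] If $\N$ is $n$-truncated, then $F_\N$ is $n$-excisive.
  \item[(b)] In general, $P_nF_\N \simeq F_{\N''}$ for some $n$-truncated $\E_L$-comodule $\N''$.
\end{enumerate}
\end{lemma}
\begin{proof}
The free comodule $\un{\E}_L(k,-)$ corepresents evaluation in arity $k$. So, for any set $W$ of arities, attaching cells produces a map $\N' \to \N$ that is an equivalence in the arities in $W$, with $\N'$ built from the $\un{\E}_L(k,-)$ for $k \in W$. Then $F_{\N'}$ is built from the $\Sigma^\infty X^{\wedge k}$ for $k \in W$.

For (a), take $W = \{1,\dots,n\}$. Since $\un{\E}_L(k,-)$ is $k$-truncated, $\N'$ is $n$-truncated. Hence $\N' \simeq \N$, and $F_\N$ is $n$-excisive.

For (b), take $W = \{k : k > n\}$ and let $\N''$ be the cofibre of $\N' \to \N$, which is $n$-truncated. Then $P_nF_{\N'} \simeq *$, so $P_nF_\N \simeq P_nF_{\N''} \simeq F_{\N''}$ by (a).
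\end{proof}

\begin{lemma}[Dwyer--Rezk] \label{lem:DR}
For each $\Com$-comodule $\N$, the unit $\N \to \N[F_\N]$ is an equivalence. Thus $\N \mapsto F_\N$ is fully faithful on $\Com$-comodules. Every polynomial functor is equivalent to $F_\N$ for a bounded $\Com$-comodule $\N$.
\end{lemma}
\begin{proof}
By its definition, $F \mapsto \N[F]$ is right adjoint to $\N \mapsto F_\N$. By (\ref{eq:cube}) and the Yoneda lemma, $\N[F](I)$ is the total homotopy fibre of the cube $K \mapsto F(K_+)$, for $K \subseteq I$, formed by the collapse maps. So both adjoints preserve homotopy colimits, and it suffices to check the unit on a free comodule $\N = \un{\Com}(J,-)$. Sorting the functions $J \to K$ by their images gives
\[ F_\N(K_+) \simeq \Sigma^\infty(K_+)^{\wedge J} = \bigvee_{\emptyset \neq K' \subseteq K} \un{\Com}(J,K'). \]
The maps in the cube are the projections, so its total fibre is the summand $\un{\Com}(J,I)$ of $F_\N(I_+)$. The unit is the inclusion of this summand, as required.

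By full faithfulness, the functors $F_\N$ with $\N$ $n$-truncated are closed under homotopy colimits and desuspension. They include $\Sigma^\infty X^{\wedge k}$ for $k \leq n$, and hence all $n$-excisive functors.
\end{proof}

\begin{lemma} \label{lem:der}
If $L < \infty$ and $\N$ is a bounded $\E_L$-comodule, then $\partial_*F_\N \simeq \U\Q_L\N$ as $\C$-coalgebras.
\end{lemma}
\begin{proof}
Let $\N' := \N \wedge_{\E_L} \un{\Com}$ be the induced $\Com$-comodule. Then $F_{\N'} \simeq F_\N$, and this functor is polynomial by Lemma~\ref{lem:bounded}. So $\partial_*F_\N \simeq \Q_\infty\N'$ by (\ref{eq:der}) and Lemma~\ref{lem:DR}. The map of $\E_L$-comodules $\N \to \N'$ gives coalgebra maps
\[ \U\Q_L\N \to \U\Q_L\N' \to \Q_\infty\N'. \]
On underlying symmetric sequences, the composite is the canonical equivalence
\[ \N \wedge_{\E_L} \un{\one} \to (\N \wedge_{\E_L} \un{\Com}) \wedge_{\Com} \un{\one}. \qedhere \]
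\end{proof}

\subsection*{Koszul duality for finite and infinite $L$}

Put $\mathscr{M}_L := \Mod(\K\E_L)$ for finite $L$, and put $\mathscr{M}_\infty := \Coalg(\C)$ and $\C_\infty := \C$. For every $0 \leq L \leq \infty$ we are now in the same situation. The functor $\Q_L$ is an exact lift of $\I_L$ to the stable $\infty$-category $\mathscr{M}_L$, and the forgetful functor from $\mathscr{M}_L$ to symmetric sequences has right adjoint $\C_L$. For a trivial comodule $\A$, the counit $\epsilon: \I_L\A \to \A$ is therefore adjoint to a map in $\mathscr{M}_L$,
\[ \gamma_L: \Q_L\A \to \C_L\A. \]

\begin{lemma} \label{lem:cofree}
If $\A$ is bounded, then $\gamma_L$ is an equivalence for all $0 \leq L \leq \infty$.
\end{lemma}
\begin{proof}
Suppose first that $L$ is finite. We claim that the $\Sigma_n$-spectrum $\un{\B\E}_L(n,k)$ is finite free. This is clear for $k \geq n$. For $k < n$, the skeletal filtration of the bar construction is finite, and its quotients are finite wedges of suspensions of the spectra
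\[ \un{\E}_L(n,n_1) \wedge_{\Sigma_{n_1}} \dots \wedge_{\Sigma_{n_{r-1}}} \un{\E}_L(n_{r-1},n_r), \qquad n > n_1 > \dots > n_r = k. \]
Each $\un{\E}_L(p,q)$ is a finite wedge of $\Sigma_p$-spectra induced from $(\Sigma_{p_1} \times \dots \times \Sigma_{p_q})$-spectra of the form $\E_L(p_1) \wedge \dots \wedge \E_L(p_q)$, so it is finite free by (\ref{eq:conf}). Hence $\un{\E}_L(p,q) \wedge_{\Sigma_q} -$ takes finite free $\Sigma_q$-spectra to finite free $\Sigma_p$-spectra. Applying this from right to left proves the claim. Since $\Sigma^\infty_+\Sigma_n$ is self-dual, the dual $\un{\K\E}_L(n,k)$ is finite free as well.

Both sides of $\gamma_L$ preserve finite wedges, so we may assume that $\A$ is concentrated in one arity $n$. Both sides then preserve homotopy colimits in $\A(n)$; for the target, this follows from (\ref{eq:CL}) and the previous paragraph. So we may take $\A = \un{\one}(n,-)$, that is, $\A(n) = \Sigma^\infty_+\Sigma_n$.

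In this case $\Q_L\A = \un{\B\E}_L(n,-)$, with the $\K\E_L$-action coming from the cooperad structure. As $\A(n)$ is coinduced from $S$, we have $(\C_L\A)(k) \simeq \Map(\un{\K\E}_L(n,k),S)$. In these terms $\gamma_L$ is adjoint to
\[ \un{\B\E}_L(n,k) \wedge \un{\K\E}_L(n,k) \to \un{\B\E}_L(n,n) = \Sigma^\infty_+\Sigma_n \to S, \]
the action followed by projection to the summand of the identity permutation. By the counit axiom for a cooperad, this is the evaluation pairing. So in each arity $\gamma_L$ is the canonical map from a finite spectrum to its double dual, which is an equivalence.

Now let $L = \infty$. The counits $\epsilon$ are compatible as $L$ varies, and hence so are their adjoints. On homotopy groups, $\gamma_\infty$ is therefore the colimit of the isomorphisms induced by the $\gamma_L$ with $L$ finite.
\end{proof}

\begin{proposition} \label{prop:koszul}
For $0 \leq L \leq \infty$, the functor $\Q_L$ is fully faithful on bounded comodules. For $L < \infty$, every bounded $\K\E_L$-module is equivalent to $\Q_L\N$ for some bounded $\N$.
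\end{proposition}
\begin{proof}
We must show that $\Map_{\E_L}(\N,\N') \to \Map_{\mathscr{M}_L}(\Q_L\N,\Q_L\N')$ is an equivalence. Both sides are exact in $\N'$. The structure maps of a comodule do not raise arity, so a bounded $\N'$ has a finite filtration by arity whose quotients are trivial comodules. We may thus assume that $\N' = \A$ is trivial and bounded. The composite
\[ \Map_{\E_L}(\N,\A) \to \Map_{\mathscr{M}_L}(\Q_L\N,\Q_L\A) \xrightarrow{\gamma_L} \Map_{\mathscr{M}_L}(\Q_L\N,\C_L\A) \simeq \Map_\Sigma(\I_L\N,\A) \]
is $f \mapsto \epsilon \circ \I_Lf$, which is the adjunction equivalence for $\I_L$. The second map is an equivalence by Lemma~\ref{lem:cofree}, so the first is too.

For the second statement, let $\M$ be an $n$-truncated $\K\E_L$-module. We use induction on $n$, the case $n = 0$ being trivial. By (\ref{eq:CL}), the unit $\M \to \C_L\M$ is an equivalence in arities $\geq n$. So $\M$ is the fibre of a map $\C_L\M \to \M'$ in which $\M'$ is $(n-1)$-truncated. The source of that map comes from a bounded comodule by Lemma~\ref{lem:cofree}, and the target does by induction. By full faithfulness, the map has the form $\Q_Lf$. The fibre of $f$ is the required comodule.
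\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (2) and (3) are equivalent by Proposition~\ref{prop:kan}. Since $F \simeq P_nF$ for some $n$, conditions (2) and (2$'$) are equivalent by Lemma~\ref{lem:bounded}(b). Lemma~\ref{lem:der} shows that (2$'$) implies (1).

By (\ref{eq:der}), Lemma~\ref{lem:DR} and the case $L = \infty$ of Proposition~\ref{prop:koszul}, the functor $\partial_*$ is fully faithful on polynomial functors. For any $n$-excisive $F'$ we therefore have equivalences, natural in $X$,
\begin{equation} \label{eq:reconstruct}
\begin{split}
F'(X) &\simeq \Nat(R_X,F') \simeq \Nat(P_nR_X,F') \\
      &\simeq \Map_{\C}(\partial_*P_nR_X,\partial_*F') \simeq \Map_{\C}(\partial_*R_X,\partial_*F').
\end{split}
\end{equation}
The last step follows from (\ref{eq:tot}), because each $\C^s\partial_*F'$ is $n$-truncated and $\partial_*R_X \to \partial_*P_nR_X$ is an equivalence in arities $\leq n$. Taking $F' = F$ shows that (1) implies (1$'$), with the same module $\M$.

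Finally, assume (1$'$). The module $\M$ is bounded because $F$ is polynomial. By Proposition~\ref{prop:koszul} we have $\M \simeq \Q_L\N$ for a bounded $\N$, and so $\U\M \simeq \partial_*F_\N$ by Lemma~\ref{lem:der}. Applying (\ref{eq:reconstruct}) to the polynomial functor $F_\N$ gives
\[ F(X) \simeq \Map_{\C}(\partial_*R_X,\partial_*F_\N) \simeq F_\N(X), \]
which is (2$'$).
\end{proof}

\begin{example}
Let $G: \Gamma_L \to \spectra$ be any functor. Proposition~\ref{prop:kan} and Lemma~\ref{lem:bounded} show that every stage of the Taylor tower of $\LKan(G)$ satisfies the conditions of Theorem~\ref{thm:main}. When $L = 0$ we have $\E_0 = \one$, and $\Gamma_0$ is the category of finite sets and partially defined injections. Proposition~\ref{prop:kan} then says that the Kan extensions from $\Gamma_0$ are exactly the functors
\[ X \mapsto \bigvee_{n \geq 1} (\N(n) \wedge \Sigma^\infty X^{\wedge n})_{h\Sigma_n}, \]
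that is, the wedges of homogeneous functors.
\end{example}

\end{document}
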